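\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ARC}{ARC.dim}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Mth}{M^{\mathrm{th}}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sz}{\mathsf z}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Self-similar continua with prescribed Ahlfors-regular conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a real number is the Ahlfors-regular conformal dimension of a connected self-similar sponge if and only if it is at least one and is the infimum of a computable sequence of rationals. In particular, the conformal dimension of a self-similar continuum can be a non-computable number. Moreover, no algorithm distinguishes sponges of dimension close to one from sponges of large dimension.

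We build the sponges from finite transducers that run a queue machine along arcs, and we estimate their combinatorial moduli. To make them connected without changing the dimension, we adapt Park's argument for crochet maps and show that finite intersections of cells do not affect the critical exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A self-similar set is determined by finitely many maps. When its pieces do not overlap, its Hausdorff dimension can be read off from those maps. Its conformal dimension, which measures how far the Hausdorff dimension can be lowered by quasi-symmetric deformations, is much harder to find. To our knowledge the value is unknown even for the square Sierpi\'nski carpet; see \cite[Section 6]{BK05}. There are general formulas for the conformal dimension as a critical exponent, but they involve a limit over all scales and in general certify only upper bounds. Two basic questions remain. Which numbers are conformal dimensions of self-similar continua? Can the conformal dimension be computed from the defining maps? We answer both for sponges, the sets that are built on a cubical grid as the carpet is.

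\begin{theorem}\label{thm:A}
A real number $Q$ is the Ahlfors-regular conformal dimension of a connected sponge if and only if $Q\ge1$ and $Q$ is right-computable.
\end{theorem}

We now explain the terms in this statement and its background.

\subsection*{Sponges}
Divide the cube $I^d=[-\frac12,\frac12]^d$ into $N^d$ equal cubes, where $N\ge2$. Choose some of them, and for each chosen cube choose a similarity $f_i$ of $I^d$ onto it. Rotations and reflections are allowed. The non-empty compact set $K$ with $K=\bigcup_i f_i(K)$ is called a \emph{sponge}, provided that it has more than one point. Examples are the Sierpi\'nski carpet, the Menger sponge and the Vicsek set. Every sponge is Ahlfors-regular, and it is described by a finite list of integers.

\subsection*{Ahlfors-regular conformal dimension}
We write $\ARC(K)$ for the infimum of the Hausdorff dimensions of the Ahlfors-regular metric spaces quasi-symmetric to $K$. The notion goes back to Pansu \cite{Pan89}; see \cite{MT10,Tys26} for surveys. A connected sponge has $\ARC(K)\ge1$. It is also locally connected and quasiself-similar, so by a theorem of Eriksson-Bique \cite{EB24} our results hold as well for the conformal dimension defined without Ahlfors-regularity.

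\subsection*{Right-computable numbers}
A real number is \emph{right-computable} if it is the infimum of a computable sequence of rationals, and \emph{left-computable} if it is the supremum of one. It is \emph{computable} if it is both. Theorem \ref{thm:A} realizes every algebraic number $Q\geq1$, and also $e$ and $\pi$. If $H\subset\{1,2,\dots\}$ is the halting set, it realizes the non-computable number $2-\sum_{n\in H}2^{-n}$. So there is a single sponge whose conformal dimension cannot be approximated to arbitrary precision by any algorithm. When the sponge is part of the input, even the crudest approximation is impossible.

\begin{theorem}\label{thm:B}
Fix a rational $\epsilon\in(0,\frac12)$. Suppose we are given a connected sponge $K$, with the promise that $\ARC(K)\le1+\epsilon$ or $\ARC(K)\ge1/\epsilon$. No algorithm decides which of the two holds.
\end{theorem}

\subsection*{Known values and known methods}
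Exact values are known for products of a regular Cantor set with an interval and for a few other families \cite{MT10}. Recent examples are the Laakso-type spaces of Anttila--Eriksson-Bique \cite{AE24,AER26}, which are built by edge replacement, as our sponges are. For the carpet and the Menger sponge, Bourdon--Kleiner proved that combinatorial moduli are both sub- and super-multiplicative \cite{BK13}, and Kwapisz obtained close two-sided bounds for the carpet \cite{Kwa20}.

The general descriptions by a critical exponent are due to Keith--Kleiner (unpublished), Carrasco Piaggio \cite{Car13} and Kigami \cite{Kig20}. Versions for expanding dynamical systems are due to Pilgrim--Thurston \cite{PT21} and Nekrashevych \cite{Nek26}. Theorem \ref{thm:A} shows that for sponges no general method can supply the matching lower bounds. We know of no earlier self-similar set with non-computable conformal dimension.

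\subsection*{Thin contacts}
Park proved that a hyperbolic post-critically finite rational map has a Julia set of conformal dimension one exactly when it is a crochet map \cite{Par22}. His upper bound has two steps. He first chooses lengths so that everything is negligible except for contributions at finitely many Julia vertices. He then removes these by a deformation near the vertices, which is possible for every exponent $p>1$.

We use the same two steps as a tool for constructions. They allow us to glue the components of a space together at points, on all scales, without changing its dimension. Call an intersection of two cells of a sponge \emph{thin} if it is finite and \emph{thick} otherwise. Let $\Mth_p(k)$ be the combinatorial $p$-modulus at depth $k$ of the paths that use only thick intersections (Definition \ref{defn:mod}).

\begin{theorem}\label{thm:C}
For every connected sponge $K$,
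\[
\ARC(K)=\inf\Big\{p>1:\ \liminf_{k\to\infty}\Mth_p(k)=0\Big\}.
\]
\end{theorem}

Our deformation spreads a weight over many concentric annuli. This form of it, and the recursive inequality that it produces, come from the work of Carrasco Piaggio \cite{Car14} and Carrasco--Mackay \cite{CM22} on local cut points.

\subsection*{Analogy with symbolic dynamics}
Theorem \ref{thm:A} is modeled on the theorem of Hochman--Meyerovitch that the entropies of two-dimensional subshifts of finite type are the non-negative right-computable numbers \cite{HM10}. Iterating a transducer that lengthens words amounts to tiling the hyperbolic plane, where computations were embedded by Kari \cite{Kar07} and Margenstern \cite{Mar08}. For undecidable topological properties of self-affine sets, see \cite{JK14}. We borrow the point of view of these papers but do not use their results.

\subsection*{Proof of ``conformal dimension $\Rightarrow$ right-computable''}
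Combinatorial moduli are sub-multiplicative, so every strict upper bound on the dimension can be verified at a finite depth (Section \ref{sec:moduli}).

\subsection*{Proof of ``right-computable $\Rightarrow$ conformal dimension''}
Suppose that at depth $k$ a cell is crossed by $V^k$ disjoint paths of about $\lambda^k$ cells each, and that no other family of paths is more efficient. Then the critical exponent is $1+\log V/\log\lambda$. We arrange for $\lambda$ to be a prescribed left-computable number. Cells along these paths launch copies of a queue machine, and the machine lengthens its path whenever it finds a better lower bound for $\lambda$.

The machine sends signals along the path, and there are stray paths that carry arbitrary signals. We make them inefficient by forcing cells that carry signals to subdivide very fast. Finally, Theorem \ref{thm:C} lets us join all the pieces into a continuum.

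Section \ref{sec:thin} proves Theorem \ref{thm:C}. Section \ref{sec:sponge} turns a transducer into a sponge, and Section \ref{sec:queue} turns a queue machine into a transducer. Section \ref{sec:proofs} proves Theorems \ref{thm:A} and \ref{thm:B}.

\section{Combinatorial moduli of sponges}\label{sec:moduli}

In this section and the next, $K\subset I^d$ is a connected sponge with base $N$.

\subsection*{Cells and paths}
For a word $w=i_1\cdots i_n$, put $f_w=f_{i_1}\circ\dots\circ f_{i_n}$ and $K_w=f_w(K)$. We call $w$, or $K_w$, a \emph{cell} of \emph{level} $|w|=n$. It lies in the grid cube $f_w(I^d)$. The \emph{descendants} of $w$ are the words that begin with $w$.

A \emph{path} $\gamma$ is a finite sequence of cells of one level in which consecutive cells are distinct and intersect. It is \emph{thick} if all these intersections are infinite. We write $|\gamma|$ for its number of distinct cells. Its diameter is that of the union of its cells, which is a connected set. Its \emph{projection} to a smaller level is obtained by passing to ancestors and deleting immediate repetitions.

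Up to similarity, there are only finitely many pairs of cells of equal level whose cubes meet. Hence the thin intersections have bounded cardinality, and there is $c_0\in(0,1]$ such that
\begin{equation}\label{eq:sep}
\text{disjoint cells of level $n$ are at distance at least $c_0N^{-n}$.}
\end{equation}
Fix an integer $n_0$ with $30\sqrt d\,N^{-n_0}<c_0$.

\begin{defn}[Moduli]\label{defn:mod}
Let $\Gamma$ be a family of paths of one level and let $p\geq1$. A function $\rho\ge0$ on the cells of that level is \emph{admissible} if its sum over the cells of each $\gamma\in\Gamma$ is at least $1$. Define $\Mod_p\Gamma$ as the minimum of $\sum\rho^p$ over admissible $\rho$.

For a cell $w$, let $\Gamma_k(w)$ consist of the paths of level $|w|+k$ that start at a descendant of $w$ and stop when they first reach a descendant of a level-$|w|$ cell disjoint from $K_w$. Put
\[
M_p(k)=\sup_w\Mod_p\Gamma_k(w),\qquad
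\Mth_p(k)=\sup_w\Mod_p\{\gamma\in\Gamma_k(w):\gamma\text{ is thick}\}.
\]
\end{defn}

These numbers are finite, and they are non-increasing in $p$ because optimal weights are at most $1$. Modulus is subadditive in the family, as one sees by taking the maximum of weights.

For each cell $u$ and each $l\geq0$, fix an optimal weight $\rho_{u,l}$ for $\Gamma_l(u)$. It is supported on descendants of cells whose cubes are at most two grid steps from that of $u$. So its support lies within $3\sqrt d\,N^{-|u|}$ of each point of $K_u$. Also, a given cell lies in the support of $\rho_{u,l}$ for at most $5^d$ cells $u$ of a given level.

\begin{lem}\label{lem:cross}
Let $\gamma$ be a path of level $|u|+l$ that contains a descendant of $u$ and has diameter greater than $3\sqrt d\,N^{-|u|}$. Then $\gamma$ or its reverse contains a member of $\Gamma_l(u)$. The diameter condition holds if $\gamma\in\Gamma_k(w)$ and $|u|\ge|w|+n_0$.
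\end{lem}
\begin{proof}
The level-$|u|$ cells that meet $K_u$ lie in a cube of diameter $3\sqrt d\,N^{-|u|}$, so $\gamma$ leaves them. The last assertion follows from \eqref{eq:sep}.
\end{proof}

The following is the result from the literature on which our estimates rest.

\begin{thm}[\cite{Car13}, {\cite[Chapter 4]{Kig20}}]\label{thm:crit}
For a connected sponge $K$,
\[
\ARC(K)=\inf\Big\{p>1:\ \liminf_{k\to\infty}M_p(k)=0\Big\}.
\]
\end{thm}

\begin{rem}
Kigami works with cells, as we do. Carrasco Piaggio treats all compact, doubling, uniformly perfect spaces and uses chains of balls crossing annuli. By \eqref{eq:sep}, a chain of balls of radius a small multiple of $c_0N^{-n}$ gives a path of level-$n$ cells. Conversely, a path of cells gives a chain of balls of comparable size. Crossing an annulus of one kind forces crossing one of boundedly many smaller annuli of the other kind. Thus the two sequences of moduli bound each other up to a constant factor and a bounded shift of $k$.
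\end{rem}

\begin{lem}[Refinement]\label{lem:refine}
Let $k\ge n_0$ and $\Gamma\subset\Gamma_k(w)$. Let $\Gamma'$ consist of the paths in $\Gamma_{k+l}(w)$ whose projections lie in $\Gamma$. Then
\[
\Mod_p\Gamma'\le5^{d(p-1)}M_p(l)\Mod_p\Gamma .
\]
In particular, $M_p(k+l)\le5^{d(p-1)}M_p(k)M_p(l)$.
\end{lem}
\begin{proof}
Let $\rho$ be optimal for $\Gamma$, and put $\rho'=\sum_u\rho(u)\rho_{u,l}$. Let $\gamma\in\Gamma'$. By Lemma \ref{lem:cross}, $\rho_{u,l}$ has sum at least $1$ on $\gamma$ for each $u$ in the projection of $\gamma$. So $\rho'$ is admissible. At each cell at most $5^d$ terms of $\rho'$ are non-zero, and H\"older's inequality gives the bound.
\end{proof}

\begin{prop}\label{prop:right}
The number $\ARC(K)$ is right-computable.
\end{prop}
\begin{proof}
By Theorem \ref{thm:crit} and Lemma \ref{lem:refine}, $\ARC(K)$ is the infimum of the rationals $p>1$ such that $5^{d(p-1)}M_p(k)<1$ for some $k\ge n_0$. It suffices to enumerate these rationals.

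Whether two cells of equal level intersect depends only on their relative position and orientation, so it is recorded in a finite table. The family $\Gamma_k(w)$ depends only on this table and on the relative positions and orientations of the cells within two grid steps of $w$. Only finitely many such configurations occur. Given the table and the list of configurations, $M_p(k)$ is the maximum of the moduli of finitely many explicit finite families. A strict upper bound for each of them is verified by searching for a rational admissible weight.
\end{proof}

\section{Thin contacts}\label{sec:thin}

We first show that the paths through a given point are cheap, compared with the moduli at smaller depths.

\begin{lem}[Spreading a weight around a point]\label{lem:point}
There is $C=C(K)$ with the following property. Let $x\in K$, $j\geq1$ and $n\ge(j+1)n_0$. The paths in $\Gamma_n(w)$ that have a cell containing $x$ have $p$-modulus at most
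\[
C^p\,j^{1-p}\max\{M_p(l):\ n-(j+1)n_0\le l<n\}.
\]
\end{lem}
\begin{proof}
For $1\le i\le j$, let $S_i$ be the sphere of radius $r_i=N^{-|w|-in_0}$ about $x$. Let $U_i$ be the set of cells of level $|w|+(i+1)n_0$ that meet $S_i$. Its cardinality is bounded by a constant $C$. Put
\[
\rho_i=\sum_{u\in U_i}\rho_{u,\,n-(i+1)n_0}.
\]
A path $\gamma$ in our family has diameter at least $c_0N^{-|w|}>2r_1$, so the union of its cells meets every $S_i$. By Lemma \ref{lem:cross}, each $\rho_i$ has sum at least $1$ on $\gamma$. Thus $\frac1j\sum_i\rho_i$ is admissible.

The support of $\rho_i$ lies within $r_i/10$ of $S_i$, so these supports are disjoint. Each $\sum\rho_i^p$ is at most $C^p$ times the stated maximum, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $\Mth_p\le M_p$, Theorem \ref{thm:crit} reduces the claim to the following: if $p>1$ and $\liminf\Mth_p(k)=0$, then $M_p(n)\to0$.

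First choose $k\ge n_0$ with $5^{d(p-1)}\Mth_p(k)\le\frac14$. For a cell $w$, let $E_w$ be the union of the thin intersections between consecutive cells of paths in $\Gamma_k(w)$. Its cardinality is at most a constant $C_k$ independent of $w$. Next choose $j$ with $C_kC^pj^{1-p}\le\frac14$, which is possible because $p>1$. Put $m=\max\{k,(j+1)n_0\}$. For $n\geq m$, let $M^*$ be the maximum of $M_p(l)$ over $n-m\le l<n$.

Let $\gamma\in\Gamma_n(w)$. If its projection to level $|w|+k$ is not thick, then two consecutive cells of $\gamma$ meet at a point of $E_w$. By Lemma \ref{lem:point}, such paths have modulus at most $M^*/4$. By Lemma \ref{lem:refine}, the remaining paths also have modulus at most $M^*/4$. Hence $M_p(n)\le M^*/2$ for all $n\ge m$, and so $M_p(n)\to0$.
\end{proof}

\section{Transducers and their sponges}\label{sec:sponge}

\subsection{Transducers}

\begin{defn}
A \emph{transducer} consists of a finite set $\Sigma$ of \emph{symbols}, a finite set $B$ of \emph{signals}, and a partially defined map
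\[
(\sigma,b)\mapsto(\omega(\sigma,b),\beta(\sigma,b)),
\]
where $\omega(\sigma,b)$ is a word in $\Sigma$ and $\beta(\sigma,b)\in B$. It acts on words from left to right:
\[
\omega(\sigma_1\cdots\sigma_m,b_1)=\omega(\sigma_1,b_1)\cdots\omega(\sigma_m,b_m),
\qquad b_{i+1}=\beta(\sigma_i,b_i),
\]
provided that all terms are defined. For a sequence of signals $\mathbf b=(b_1,b_2,\dots)$, put $W_0(\sigma,\mathbf b)=\sigma$ and $W_k(\sigma,\mathbf b)=\omega(W_{k-1}(\sigma,\mathbf b),b_k)$. Finally, let
\[
\Theta_p(\sigma,k)=\sum_{\mathbf b}|W_k(\sigma,\mathbf b)|^{1-p},
\]
where the sum is over those $\mathbf b\in B^k$ for which $W_k(\sigma,\mathbf b)$ is defined.
\end{defn}

Fix integers $V\ge2$ and $\kappa$ with $2^\kappa\ge V|B|$. We assume that some symbols are designated as \emph{fillers} and that the following hold.
\begin{itemize}
\item[(T1)] Each word $\omega(\sigma,b)$ has odd length at least $6\kappa+13$.
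\item[(T2)] The last symbol of $\omega(\sigma,b)$ is a filler, and it depends only on $\sigma$ and $\beta(\sigma,b)$.
\item[(T3)] If $\sigma$ is a filler, then $b\mapsto\beta(\sigma,b)$ is injective on its domain.
\end{itemize}

\begin{prop}\label{prop:realize}
From these data one can effectively construct a connected sponge $K$ with the following properties for every $p>1$.
\begin{enumerate}
\item If $V^k\Theta_p(\sigma,k)\to0$ for every $\sigma$, then $\ARC(K)\le p$.
\item If $W_k(\sigma,\mathbf b)$ is defined for all $k$ and $V^k|W_k(\sigma,\mathbf b)|^{1-p}\to\infty$, for some $\sigma$ and $\mathbf b$, then $\ARC(K)\ge p$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{Construction of the sponge}
We take $N=5$. A level-$1$ cell is given by a \emph{center} $c\in\{-2,\dots,2\}^d$ and a signed permutation matrix $O$, and its map is $x\mapsto(Ox+c)/5$. We introduce coordinate axes as we need them, and $d$ is their total number. Coordinates that are not mentioned are zero.

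\subsubsection*{Faces}
Each symbol $\sigma$ gets one \emph{output face}. It also gets $|B|$ \emph{input faces} if it is a filler, and one input face otherwise. These are the \emph{symbol faces}. There are two further \emph{hub faces} $h^-$ and $h^+$. All these faces are called \emph{active}. Each active face $\varphi$ has its own \emph{normal axis}, with unit vector $e_\varphi$, and it is the facet of $I^d$ with center $\frac12e_\varphi$.

Each symbol face also has its own ordered list of $\kappa$ \emph{letter axes}. A \emph{letter} is a pair $\alpha=(b,y)\in B\times\{1,\dots,V\}$. Fix an injection of the letters into $\{\pm1\}^\kappa$, and let $\alpha^\varphi$ be the resulting vector on the letter axes of $\varphi$.

\subsubsection*{Ports}
For each symbol face $\varphi$ and each letter $\alpha$, there is a \emph{port} $[\varphi,\alpha]$, which is a cell with center $2e_\varphi+\alpha^\varphi$. There are also two ports $[h^\pm]$, with centers $2e_{h^\pm}$.

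We join ports by lattice paths of the following form. Let two ports have centers at $\ell^1$-distance $D$, and let $t_1,\dots,t_D$ be the unit steps of a shortest lattice path from the first to the second. For $j\ge\max\{D,2\}$, take $j$ new \emph{private} axes with unit vectors $u_1,\dots,u_j$. Use the steps
\[
u_1,t_1,u_2,t_2,\dots,u_D,t_D,\ u_{D+1},\dots,u_j,\ -u_1,\dots,-u_j .
\]
This path has $2j+D+1$ distinct vertices, and consecutive steps are along different axes. Its first and last steps are along private axes. Every interior vertex has a non-zero private coordinate, so different paths share only endpoints. We put a cell at each interior vertex.

\subsubsection*{Strands and the wire}
Suppose that $\omega(\sigma,b)$ is defined. Let $\varphi$ be an input face of $\sigma$, let $\varphi'$ be its output face, and let $y\in\{1,\dots,V\}$. Join $[\varphi,(b,y)]$ to $[\varphi',(\beta(\sigma,b),y)]$ by a lattice path with $|\omega(\sigma,b)|$ cells. Here $D=2\kappa+4$, so (T1) makes this possible. We call this path a \emph{strand}, and we \emph{label} its cells in order by the symbols of $\omega(\sigma,b)$.

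At most one strand starts at a given port. By (T2) and (T3), at most $|B|$ strands end at a given port, and they all give it the same filler as its label. A port $[\varphi,\alpha]$ on no strand gets an arbitrary label.

Next, list all the ports, beginning with $[h^-]$ and ending with $[h^+]$, and join consecutive ones by further lattice paths. Their union is the \emph{wire}. A \emph{junction} is a pair of consecutive cells on a strand or on the wire.

\subsubsection*{The matrices}
We prescribe where the matrix $O$ of a cell sends the normal and letter axes of the active faces.
\begin{itemize}
\item At a junction of a strand, the output face of the label of the first cell points toward the second cell. An input face of the label of the second cell points toward the first. Strands that end at the same port use different input faces there. The letter axes of both faces are sent, in order and with positive signs, to the same $\kappa$ new axes, which are used for this junction only.
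\item At a junction of the wire, the face $h^+$ of the first cell and the face $h^-$ of the second point toward each other.
\item At a port $[\varphi,\alpha]$, one face of its label points in the direction $e_\varphi$, and its letter axes are sent to those of $\varphi$, in order and with positive signs. This is the output face if $\varphi$ is an output face, and the first input face otherwise. At $[h^\pm]$, the face $h^\pm$ points in the direction $e_{h^\pm}$.
\item The normal and letter axes of all remaining active faces are sent to distinct \emph{spare} axes. These are further new axes, along which every center has coordinate zero.
\end{itemize}
For each cell the prescribed image axes are distinct, so the prescription extends to a signed permutation. This defines the sponge $K$. A cell of higher level inherits the label, if any, of the last entry of its word.

\subsection{Intersections of cells}
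For a symbol face $\varphi$, let
\[
\mathcal C_\varphi=\Big\{\tfrac12e_\varphi+\sum_{n\ge1}5^{-n}\alpha_n^\varphi:\ \alpha_1,\alpha_2,\dots\text{ are letters}\Big\}.
\]
For a hub face, let $\mathcal C_\varphi=\{\frac12e_\varphi\}$. Each $\mathcal C_\varphi$ lies in the relative interior of its facet.

\begin{lem}\label{lem:contacts}
\begin{enumerate}
\item $K$ misses every inactive facet and meets an active face $\varphi$ exactly in $\mathcal C_\varphi$. The level-$k$ cells that meet a symbol face correspond bijectively to the sequences of $k$ letters.
\item Two distinct intersecting cells of equal level meet in one of two ways. Either they meet in one point, on a hub face of each. Or they meet along the output face of the label of one and an input face of the label of the other, and the two Cantor sets are identified letter by letter.
\item If the two cells in (2) have distinct parents, then the parents meet in the same way, and the output face, if any, is on the same side.
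\item $K$ is connected.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The only coordinates of centers with absolute value $2$ are coordinates equal to $+2$ on normal axes. So no level-$1$ cube meets an inactive facet, and neither does $K$.

Consider a level-$1$ cube that meets an active face $\varphi$. Its cell meets $\varphi$ only if an active face of the cell points in the direction $e_\varphi$ out of $I^d$. By construction this happens only for the ports of $\varphi$. Hence $K\cap\varphi$ is the union, over these ports, of the images of sets $K\cap\varphi'$. The sets $\mathcal C_\varphi$ satisfy the same system of equations, whose maps are contractions. Iterating the equations gives $\mathcal C_\varphi\subset K$, and then $K\cap\varphi=\mathcal C_\varphi$ together with the description of the cells.

(2) and (3). By (1), two level-$1$ cells can meet only if they have active faces on a common facet. No cell has a neighbor along a spare axis, so the two cells form a junction. There they meet as described. The same holds for any two cells with a common parent.

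If the parents are distinct, then by induction they meet along two faces as in (2). By (1), the two cells are then ports of these faces, with the same letter in the case of symbol faces. The rule for ports shows that they meet in the same way as their parents.

(4) Every level-$1$ cell lies on the wire or on a strand, and every strand contains a port. So the intersection graph of the level-$1$ cells is connected. By Hata's theorem \cite{Hat85}, this implies that $K$ is connected and locally connected.
\end{proof}

Direct each thick intersection from the cell that contributes its output face to the other cell. Then
\begin{equation}\label{eq:out}
\text{every cell has at most one outgoing thick intersection.}
\end{equation}
By Lemma \ref{lem:contacts}(3), a directed path projects to a directed path.

A \emph{$\sigma$-traversal of depth $k$} is a directed path of level-$k$ cells from a cell that meets an input face of $\sigma$ to a cell that meets the output face of $\sigma$.

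\begin{lem}\label{lem:traversal}
Consider the cell with letters $(b_1,y_1),\dots,(b_k,y_k)$ on an input face of $\sigma$, where $k\ge1$. It begins a $\sigma$-traversal if and only if $W_k(\sigma,\mathbf b)$ is defined. In that case the traversal is unique, and its labels spell $W_k(\sigma,\mathbf b)$. Traversals with different sequences $(y_1,\dots,y_k)$ have no cell in common.
\end{lem}
\begin{proof}
For $k=1$, the traversals are the strands of $\sigma$. For $k>1$, a traversal projects to a traversal of depth $k-1$. Consider a cell of the projection, with label $\tau$, and suppose that the path enters it at a port with letter $(b,y)$. The path can continue only if $\omega(\tau,b)$ is defined. It then follows the corresponding strand and enters the next cell with letter $(\beta(\tau,b),y)$. This is the rule that defines $\omega(W_{k-1},b_k)$, and the first two claims follow by induction.

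The projection of the traversal to level $i$ uses only strands with second coordinate $y_i$. Strands with different second coordinates share no cell, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
(1) A thick path in $\Gamma_k(w)$ contains a simple thick path with the same ends. By \eqref{eq:out}, the simple path is the union of at most two directed paths. One of them has diameter at least $\frac12c_05^{-|w|}$, so it enters and then leaves some cell $u$ of level $|w|+n_0$. By Lemma \ref{lem:contacts}, it contains the image under $f_u$ of a $\sigma$-traversal of depth $k-n_0$, where $\sigma$ is the label of $u$.

There are boundedly many possible $u$, and a single path $\gamma$ has modulus $|\gamma|^{1-p}$. By subadditivity and Lemma \ref{lem:traversal},
\[
\Mth_p(k)\le C\,V^{k-n_0}\max_\sigma\Theta_p(\sigma,k-n_0)\longrightarrow0 .
\]
Theorem \ref{thm:C} gives $\ARC(K)\le p$.

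(2) Lemma \ref{lem:traversal} gives $V^k$ traversals with no cell in common, each with $|W_k(\sigma,\mathbf b)|$ cells and diameter at least $\frac12$. By Lemma \ref{lem:cross}, each contains a path in $\Gamma_{k-n_0}(u)$ for some cell $u$ of level $n_0$. One $u$ serves for a definite fraction of them. By H\"older's inequality on each path,
\[
M_p(k-n_0)\ge c\,V^k|W_k(\sigma,\mathbf b)|^{1-p}\longrightarrow\infty .
\]
Since $M_p$ is non-increasing in $p$, Theorem \ref{thm:crit} gives $\ARC(K)\ge p$.
\end{proof}

\section{Queue machines}\label{sec:queue}

\subsection{Waiting times}
A \emph{queue machine} has finitely many states and a finite alphabet $X$. In one step it removes the first entry $x$ of its queue. Then, according to $x$ and its state, it changes state and appends a word, which may be empty. It halts if no transition is defined. Our machines start with a queue $x_1x_2$ in a state $q_0$, and their queues always have at least two entries.

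By cycling through its queue, such a machine can apply a substitution in one \emph{pass}. In the same way it can simulate a Turing machine with polynomial overhead; compare \cite{Min67}.

Let $m(i)$ be the length of the queue after $i$ steps. Let $s(i)$ be the number of steps for which the entry then at the front has been in the queue. One entry is removed in each step, so an entry placed in position $n$ reaches the front $n-1$ steps later. In particular,
\begin{equation}\label{eq:wait}
s(i)\le m(i-s(i)).
\end{equation}

\begin{lem}\label{lem:machine}
For each left-computable $\theta\in(\frac12,\frac35)$, there is a queue machine that never halts and satisfies
\[
\limsup_{i\to\infty}\frac{s(i)}{i}=\theta,\qquad s(i)\le\theta i-c\sqrt i
\]
for some $c>0$ and all large $i$.
\end{lem}
\begin{proof}
Write $\theta=\vartheta/(1+\vartheta)$ and $\vartheta=(1+2\xi)/(1+\xi)$. Then $\xi\in(0,1)$ is left-computable. Run an enumeration of lower bounds for $\xi$ for $r$ steps, and round the best one down. This produces, in time polynomial in $r$, an integer $v_r\in[0,r]$ such that $\xi_r=v_r/r$ tends to $\xi$ and $\xi_r\le\xi-1/r$ for large $r$.

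The queue consists of a control block, which stores $r$ and a counter, followed by padding. The machine works in rounds $r=1,2,\dots$, each with four stages.
\begin{itemize}
\item[(i)] Compute $v_r$, write the padding $\mathtt1^{v_r}\mathtt0^{r-v_r}$, and set the counter to $r^2$.
\item[(ii)] Make $r^2$ passes, each of which doubles every entry of the padding.
\item[(iii)] Make one pass that replaces each $\mathtt1$ by $\mathtt{222}$ and deletes each $\mathtt0$.
\item[(iv)] Make one pass that deletes each $\mathtt2$.
\end{itemize}
Stage (i) and all work on the control block use $r^{O(1)}$ time and space. Put $n=r2^{r^2}$. Stage (ii) spends $n-r$ steps on the padding, and leaves $\xi_rn$ ones followed by $(1-\xi_r)n$ zeros. The whole round takes $O(n)$ steps. Thus, for $r\geq2$, round $r$ starts at a time between $2^{(r-1)^2}$ and $o(n)$.

When the last $\mathtt1$ has just been replaced, we have
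\[
i=(1+\xi_r+o(1))n,\qquad m(i)=(1+2\xi_r+o(1))n .
\]
The entry just appended reaches the front $m(i)-1$ steps later. Hence $\limsup s(i)/i\ge\vartheta/(1+\vartheta)=\theta$.

For the upper bound, put $\vartheta_r=(1+2\xi_r)/(1+\xi_r)$. Then $1\le\vartheta_r\le\vartheta-1/(4r)$ for large $r$. In stages (i) and (ii), $m(i)\le i+r^{O(1)}$. In stage (iii), after $t\le\xi_rn$ ones have been replaced,
\[
m(i)\le n+2t+r^{O(1)},\qquad i\ge n+t-r .
\]
After the last replacement, the padding does not grow again in this round. So $m(i)\le\vartheta_ri+r^{O(1)}$ throughout round $r$. Since $r=O(\sqrt{\log i})$, it follows that $m(i)\le\vartheta i-\sqrt i+C$ for all $i$. Now \eqref{eq:wait} gives
\[
(1+\vartheta)s(i)\le\vartheta i-\sqrt{i-s(i)}+C .
\]
This implies $i-s(i)\ge\frac25i-C$, and then $s(i)\le\theta i-c\sqrt i$ for large $i$.
\end{proof}

\subsection{The transducer of a queue machine}
Fix a queue machine that appends at most $t_0$ entries in one step. Fix an integer $J\ge1$ and odd integers $\Lambda\ge\ell\ge\max\{7,2t_0+3\}$.

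The signals are a blank $\circ$ and, for each $x\in X$, a \emph{release} signal $\mathrm r_x$ and a \emph{carry} signal $\mathrm c_x$. The symbols are:
\begin{itemize}
\item two fillers $\sa$ and $\sz$;
\item delay symbols $\mathsf D_1,\dots,\mathsf D_J$;
\item front symbols $\mathsf F_x$ and stored symbols $\mathsf S_x$, for $x\in X$;
\item a head symbol $\mathsf H_q$ for each state $q$.
\end{itemize}
The only defined transitions are the following.
\[
\begin{array}{c|c|l|c}
\sigma&b&\omega(\sigma,b)&\beta(\sigma,b)\\\hline
\sa&\circ&\sa^{\ell-2}\,\mathsf D_1\,\sa&\circ\\
\mathsf D_j\ (j<J)&\circ&\sa^{\ell-2}\,\mathsf D_{j+1}\,\sa&\circ\\
\mathsf D_J&\circ&\sa^{\ell-6}\,\mathsf F_{x_1}\,\sz\,\mathsf S_{x_2}\,\sz\,\mathsf H_{q_0}\,\sa&\circ\\
\mathsf F_x&\circ&\sa^\ell&\mathrm r_x\\
\sz&\mathrm r_x&\sa^\ell&\mathrm r_x\\
\sz&\mathrm c_x&\sz^\Lambda&\mathrm c_x\\
\mathsf S_y&\mathrm r_x&\sa^{\ell-2}\,\mathsf F_y\,\sz&\mathrm c_x\\
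\mathsf S_y&\mathrm c_x&\sz^{\ell-2}\,\mathsf S_y\,\sz&\mathrm c_x\\
\mathsf H_q&\mathrm c_x&\sz^{\ell-2t-2}\,\mathsf S_{y_1}\sz\cdots\mathsf S_{y_t}\sz\,\mathsf H_{q'}\,\sa&\circ
\end{array}
\]
The last line applies when the machine, on removing $x$ in state $q$, appends $y_1\cdots y_t$ and enters state $q'$.

Conditions (T2) and (T3) hold, and (T1) holds if $\ell\ge6\kappa+13$. Note also that every word in the table begins with a filler.

A \emph{zone} is a word
\[
\mathsf F_{y_1}\,\sz^{+}\,\mathsf S_{y_2}\,\sz^{+}\cdots\mathsf S_{y_m}\,\sz^{+}\,\mathsf H_q,\qquad m\ge2,
\]
where $\sz^+$ denotes any non-empty run of $\sz$'s. It encodes the queue $y_1\cdots y_m$ and the state $q$.

Suppose that a zone receives the blank signal. The front symbol sends $\mathrm r_{y_1}$, which turns the first run into $\sa$'s and turns $\mathsf S_{y_2}$ into the new front symbol. The signal continues as $\mathrm c_{y_1}$ to the head, which performs one step of the machine and emits a blank. The result is the zone of the next configuration, with $\sa$'s on both sides.

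Let $W_k=W_k(\sa,(\circ,\circ,\dots))$ and $L_k=|W_k|$. By induction, $W_k$ is a concatenation of $\sa$'s, delay symbols and zones. Each of these blocks receives and emits a blank, so the blocks evolve independently. If the machine halts, then $W_k$ is undefined for large $k$. In that case we set $L_k=\infty$, so that $L_k^{1-p}=0$ for $p>1$.

\begin{lem}[Growth of the main words]\label{lem:growth}
Suppose that the machine never halts.
\begin{enumerate}
\item $\liminf_kL_k^{1/k}\ge\Lambda^{\limsup_i s(i)/i}$.
\item Suppose that $\lambda\ge2\ell+1$ and
\begin{equation}\label{eq:delay}
\ell\Lambda\,\lambda^{-J}\sum_{i\ge0}\Lambda^{s(i)}\lambda^{-i}\le\tfrac12 .
\end{equation}
Then $L_k\le C(k+1)\lambda^k$ for some $C$ and all $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Follow the descendants of one $\sa$, but stop following each new $\sa$ as soon as it appears. Let $P_j$ be the number of $\sa$'s produced in step $j$. Let $R_j$ be the number of other symbols present after step $j$, and put $R_0=1$. Let $A_k$ be the number of $\sa$'s in $W_k$. Sorting symbols by their most recent ancestor of type $\sa$ gives
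\begin{equation}\label{eq:renewal}
A_0=1,\qquad A_k=\sum_{j=1}^kP_jA_{k-j}\quad(k\ge1),\qquad L_k=\sum_{j=0}^kR_jA_{k-j}.
\end{equation}
For $j\le J+1$, we have $P_j\le\ell$ and $R_j\le5$. After step $J+1+i$, what remains is a zone that encodes the machine at time $i$. We claim that
\begin{equation}\label{eq:burst}
R_{J+1+i}\le\Lambda^{s(i)+1},\qquad\Lambda^{s(i)}\le P_{J+2+i}\le\ell\Lambda^{s(i)+1}.
\end{equation}
The front symbol and the head descend from a single symbol $s(i)+1$ steps earlier, and hence so does the whole zone. Each symbol has at most $\Lambda$ children, of which at most $\ell$ are $\sa$'s. This gives both upper bounds.

For the lower bound, consider the entry now at the front. When it was created, it was followed by a $\sz$. The descendants of this $\sz$ have since received $s(i)$ carry signals, so there are $\Lambda^{s(i)}$ of them. All are released in the next step. This proves \eqref{eq:burst}.

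(1) Each $\sa$ in $W_k$ produces a copy of $W_l$ in $W_{k+l}$. Hence $A_{k+l}\ge A_kA_l\geq1$. By Fekete's lemma, $A_k^{1/k}$ converges to $\sup_kA_k^{1/k}$. Since $L_k\ge A_k\ge P_k$, the claim follows from \eqref{eq:burst}.

(2) By \eqref{eq:burst} and \eqref{eq:delay},
\[
\sum_{j\ge1}P_j\lambda^{-j}\le\frac{\ell}{\lambda-1}+\frac12\le1 .
\]
So \eqref{eq:renewal} gives $A_k\le\lambda^k$ by induction. Also $R_j\le C\lambda^j$, by \eqref{eq:burst} and \eqref{eq:delay}. The formula for $L_k$ completes the proof.
\end{proof}

The sponge also contains paths on which a symbol receives signals that no machine has sent. The next lemma shows that they are harmless when $\Lambda$ is large.

\begin{lem}[Stray signals]\label{lem:stray}
Let $p>1$. If $V|X|\Lambda^{1-p}<1$ and $V^kL_k^{1-p}\to0$, then $V^k\Theta_p(\sigma,k)\to0$ for every symbol $\sigma$.
\end{lem}
\begin{proof}
Every word descending from $\sa$ begins with $\sa$, so it accepts only the blank. Hence $\Theta_p(\sa,k)=L_k^{1-p}$.

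The symbol $\sz$ accepts either $k$ carries, or $j<k$ carries followed by one release and then blanks. The resulting lengths are $\Lambda^k$ and $\ell\Lambda^jL_{k-j-1}$, respectively. With $\tau=V|X|\Lambda^{1-p}<1$, we get
\[
V^k\Theta_p(\sz,k)\le\tau^k+V|X|\sum_{j=0}^{k-1}\tau^j\,V^{k-j-1}L_{k-j-1}^{1-p}\longrightarrow0 .
\]

For any other symbol $\sigma$, the word $\omega(\sigma,b_1)$ begins with a filler. That filler must accept $b_2,\dots,b_k$, and its descendants form a prefix of $W_k(\sigma,\mathbf b)$. Therefore
\[
\Theta_p(\sigma,k)\le|B|\max\{\Theta_p(\sa,k-1),\Theta_p(\sz,k-1)\}.\qedhere
\]
\end{proof}

\section{Conformal dimensions of sponges of queue machines}\label{sec:proofs}

Given a queue machine and an integer $V\geq2$, put $\kappa=\lceil\log_2(V|B|)\rceil$. Let $\ell$ be the least odd integer that is at least $\max\{6\kappa+13,2t_0+3\}$. For a fixed machine, $\ell=O(\log V)$.

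After choosing an odd $\Lambda\ge\ell$ and a delay $J$, we obtain a transducer, and from it a connected sponge $K$. Proposition \ref{prop:realize} and Lemma \ref{lem:stray} give, for $p>1$,
\begin{align}
V|X|\Lambda^{1-p}<1\ \text{ and }\ V^kL_k^{1-p}\to0&\quad\Longrightarrow\quad\ARC(K)\le p,\label{eq:up}\\
V^kL_k^{1-p}\to\infty&\quad\Longrightarrow\quad\ARC(K)\ge p.\label{eq:low}
\end{align}
The delay $J$ changes the number of symbols, and hence $d$. It does not change $B$, $\kappa$ or $\ell$, so it can be chosen last.

\subsection{Proof of Theorem \ref{thm:A}}
Necessity follows from Proposition \ref{prop:right} and the fact that a non-degenerate continuum has dimension at least $1$. The value $Q=1$ is realized by an interval.

Let $Q>1$ be right-computable. Choose positive integers $n_1,n_2$ such that
\[
\theta=\frac{n_1}{n_2(Q-1)}\in\Big(\frac12,\frac35\Big).
\]
The number $\theta$ is left-computable. Take the machine given by Lemma \ref{lem:machine}. For a large odd integer $\mu$, put
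\[
V=\mu^{n_1},\qquad\Lambda=\mu^{n_2},\qquad\lambda=\Lambda^\theta=V^{1/(Q-1)}.
\]
Since $\ell=O(\log\mu)$ and $\theta<1$, we can fix $\mu$ so large that
\[
\Lambda\ge\lambda\ge2\ell+1,\qquad V|X|\Lambda^{1-Q}=|X|\,\mu^{-(1-\theta)n_2(Q-1)}<1 .
\]
By Lemma \ref{lem:machine}, the series $\sum_i\Lambda^{s(i)}\lambda^{-i}=\sum_i\Lambda^{s(i)-\theta i}$ converges. Choose $J$ so that \eqref{eq:delay} holds.

The two parts of Lemma \ref{lem:growth} now give $L_k^{1/k}\to\lambda$. Since $V=\lambda^{Q-1}$, the sequence $V^kL_k^{1-p}$ tends to $0$ for $p>Q$ and to $\infty$ for $1<p<Q$. By \eqref{eq:up} and \eqref{eq:low}, $\ARC(K)=Q$. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Given a Turing machine $T$, construct a queue machine that simulates $T$ on the empty input and halts exactly when $T$ does. Each step of $T$ takes at least one pass and lengthens the queue by at most one entry. Hence $m(i)\le c\sqrt{i+1}$ for a constant $c$ computable from $T$. By \eqref{eq:wait}, also $s(i)\le c\sqrt{i+1}$.

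Choose $V$ with $V\ge(2\ell+1)^{1/\epsilon}$, and put $\lambda=2\ell+1$. Choose an odd $\Lambda\ge\ell$ with $V|X|\Lambda^{-\epsilon}<1$. Finally, choose $J$ so that \eqref{eq:delay} holds with $c\sqrt{i+1}$ in place of $s(i)$. All these choices are effective, so the sponge $K$ is computable from $T$.

If $T$ halts, then $L_k=\infty$ for large $k$, and \eqref{eq:up} gives $\ARC(K)\le1+\epsilon$. If $T$ does not halt, then $L_k\le C(k+1)\lambda^k$ by Lemma \ref{lem:growth}. In that case \eqref{eq:low} gives
\[
\ARC(K)\ge1+\frac{\log V}{\log\lambda}>\frac1\epsilon .
\]
An algorithm that separates the two cases would therefore solve the halting problem. \qed

\subsection{Notes on planar sets and Julia sets}
Our sponges lie in Euclidean spaces of large dimension, and their cells meet at isolated points along the wire. The proof says nothing about planar sponges or about sponges without local cut points. It also does not decide whether the property $\ARC(K)=1$ is undecidable, because the stray paths always keep the dimension of our examples above one.

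The construction does not carry over directly to Julia sets of graph virtual endomorphisms. There the covering property makes every type of edge available at every vertex above its endpoint, so an analogue of \eqref{eq:out} cannot be arranged in the same way. We do not know whether the conformal dimensions of such Julia sets are always computable.

\end{document}
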